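# J/Ψ Suppression by Multiple Soft Scattering at Any Coherence Length

Claude

*Autonomous unpublished manuscript*

## Abstract

Benesh, Qiu and Vary attributed J/Ψ suppression in hadron-nucleus collisions to soft scatterings that push the $c\bar c$ pair above the open charm threshold, and they fitted the size of the effect. We calculate it for gluon fusion, with the measured transport coefficient $\hat q$ as the only nuclear input besides geometry. Production and rescattering are treated as one quantum process. For any number of colors and any coherence length, we derive a transport equation for the pair and obtain the leading nuclear correction to its spectrum in closed form. For tungsten this correction is 3–6% in the color evaporation model. It stays below 10% for every transition probability that vanishes above the open charm threshold. We also prove lower bounds on the yield to all orders in the number of scatterings, uniformly in energy. At large $N_c$ they give a nuclear ratio of at least 0.76 for tungsten, whereas the fitted threshold shift gives 0.56.

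## I. INTRODUCTION

A charm pair made inside a nucleus crosses several fermis of matter before it becomes a hadron. Its fate on the way sets the baseline for J/Ψ suppression in nucleus-nucleus collisions. Benesh, Qiu and Vary (BQV) [1] proposed that soft scatterings raise the squared mass of the pair by $\epsilon A^{1/3}$, and they described the E772 data [2] with $\epsilon=0.3$ GeV$^2$. They left open the relation of $\epsilon$ to measured momentum broadening. Qiu, Vary and Zhang (QVZ) [3] extended the model to general transition probabilities, with a shift $\varepsilon^2=0.25$–$0.45$ GeV$^2$ per fm of path.

Fujii [4] replaced the shift by a classical random walk. Glenn, Nagle and Molnar [5] found numerically that such an incoherent walk cannot describe both the suppression and the $p_T$ broadening, and they called for the corresponding coherent calculation. Coherent pair production is well understood when the coherence length is much larger than the nucleus [6–9]. At fixed target energies, however, the two lengths are comparable. A finite coherence length was included for color singlet $\chi_2$ production in Ref. [10]. For partons created inside a plasma, splitting spectra at finite energy have been reduced to time integrals at large $N_c$ [11,12] and computed numerically at finite $N_c$ [13]. To our knowledge, neither a closed formula nor a bound is available for the nuclear modification of the pair mass spectrum at general coherence length.

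In this paper we supply both. Equation (16) gives the leading correction at finite $N_c$, with no fitted parameter. Equations (25) and (26) are lower bounds that hold to all orders in the scattering and at every energy. The mechanism of Refs. [1,3] turns out to be much weaker than the fits require, and coherence does not restore it.

Section II describes the production process, and Sec. III the color field of the nucleus. Section IV derives the transport equation, the closed formula and the bounds. Section V gives numerical values and discusses the limits of the calculation.

## II. J/Ψ PRODUCTION BY GLUON FUSION

We consider gluon fusion, which dominates at $x_F<0.5$ [1], at lowest order in the production vertex. In the nuclear rest frame a beam gluon of energy $E$ turns into a quark and an antiquark. They carry momentum fractions $z$ and $\bar z=1-z$, and have relative transverse momentum $\mathbf k$. We set the charm mass $m=1$, restoring it in the main results, and define

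$$
u=\mathbf k^2,\qquad D=1+u,\qquad p=z^2+\bar z^2,\qquad M^2=\frac{D}{z\bar z},\qquad \omega=\frac{M^2}{2E}. \tag{1}
$$

Here $M$ is the pair mass, $1/\omega$ is the coherence length, and $\tfrac12\le p\le1$.

The cross section, integrated over the total transverse momentum of the pair, is

$$
\sigma^{J/\Psi}_{gA}=\frac{\alpha_s}{4\pi^2}\int d^2b\int dz\,d^2k\;F(M^2)\,n(\mathbf k,z). \tag{2}
$$

The function $n$ is the pair spectrum at impact parameter $b$, and $F\ge0$ is the probability of forming a J/Ψ. BQV use the color evaporation model (CEM), in which $F$ is constant for $M<2m'$ and zero above. The beam gluon density cancels from nuclear ratios at fixed $E$.

Soft scattering conserves $z$ and the helicities. After the helicity sum, the $g\to c\bar c$ light-cone wave function can therefore be represented by a vector with three components,

$$
\psi=\frac{(1,\ \sqrt p\,\mathbf k)}{D}. \tag{3}
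$$

Norms and dot products below run over all components, and $\nabla$ acts on $\mathbf k$. We shall need

$$
W\equiv|\nabla\psi|^2=\frac{2w}{D^4},\qquad w=p+2u+pu^2,\qquad
\nabla^2\psi=-\frac{4\,(1-u,\ 2\sqrt p\,\mathbf k)}{D^3}. \tag{4}
$$

## III. COLOR FIELDS IN NUCLEI

We use the standard description of multiple soft scattering [14,15]. The color field is Gaussian and is uncorrelated at different values of the longitudinal coordinate $t$. The density $\rho_0$ is uniform along the path $0<t<L$. We neglect gluon radiation and the $c\bar c$ potential inside the nucleus. A gluon then gains squared transverse momentum at the rate

$$
\hat q=\frac{4\pi^2\alpha_sN_c}{N_c^2-1}\,\rho_0\,xG, \tag{5}
$$

and a quark at the rate $\hat q_F=C_F\hat q/N_c$.

Averaging over the field gives a Lindblad equation for the density matrix $\rho$ of the states $g$ and $c\bar c$. Related color evolution equations appear in Refs. [16,17]. We trace over the center-of-mass motion, which is the same for both states. A momentum transfer $\boldsymbol\ell$ then acts through the operator $T^a+Y^a$, where $T^a$ is the total color charge. The operator $Y^a$ vanishes on the gluon, and on the pair it is

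$$
Y^a(\boldsymbol\ell)=(e^{i\bar z\boldsymbol\ell\cdot\mathbf r}-1)\,T_1^a+(e^{-iz\boldsymbol\ell\cdot\mathbf r}-1)\,T_2^a,\qquad \mathbf r=i\nabla .
$$

The total charge drops out. After averaging over the color of the beam gluon, $\rho$ commutes with $T^a$, so the terms quadratic in $T^a$ cancel. Since $\sum_a[T^a,Y^a]=0$, the cross terms add up to $\tfrac12[Z-Z^\dagger,\rho]$ with $Z=T^aY^a$. They cancel between $\boldsymbol\ell$ and $-\boldsymbol\ell$, because $Z^\dagger(\boldsymbol\ell)=Z(-\boldsymbol\ell)$.

We keep the term of $Y^a$ linear in $\boldsymbol\ell$. This is the harmonic, or leading logarithmic, approximation. It gives

$$
\partial_t\rho=-i[H,\rho]-\frac{\hat q_F}{4C_F}\,[\,r_j\tau^a,[\,r_j\tau^a,\rho\,]\,],\qquad \tau^a=\bar zT_1^a-zT_2^a . \tag{6}
$$

The Hamiltonian $H$ contains the pair energy $\omega$ and the vertex $-\omega\psi$. Thus a gluon dressed with the cloud $\psi$ is stationary in vacuum. Equation (6) defines our framework, and "exact" below means exact for this equation.

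The product $T_1^aT_2^a$ equals $-C_F$ on the singlet and $1/2N_c$ on the octet. Hence $\tau^a\tau^a/C_F$ equals $1$ on the singlet, while on the octet it equals

$$
\kappa=\frac{N_c^2\,p-1}{N_c^2-1}\le1 .
$$

We write $q=\kappa\hat q_F$.

## IV. MULTIPLE SOFT SCATTERING OF THE PAIR

### A. Transport equation

Let $\chi(t,\mathbf k)$ be the block of $\rho$ with a pair in the amplitude and a gluon in the conjugate amplitude. It is a color octet. Writing $\chi=\psi+\delta$, Eq. (6) gives

$$
\partial_t\delta=-i\omega\delta+\frac q4\nabla^2\delta+g,\qquad g=\frac q4\nabla^2\psi,\qquad \delta(0)=0 . \tag{7}
$$

Let $\varrho$ be the pair–pair block. It obeys $\partial_t\varrho=\mathcal L\varrho+i(\omega\psi)\chi^\dagger-i\chi(\omega\psi)^\dagger$, where $\mathcal L$ is the generator (6) without the vertex. The vertex terms cancel from the equation for $C=\varrho-\chi\chi^\dagger$:

$$
\partial_tC=\mathcal LC+\frac{\hat q_F}{2C_F}\,(r_j\tau^a\chi)(r_j\tau^a\chi)^\dagger,\qquad C(0)=0 . \tag{8}
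$$

The source is positive and $e^{t\mathcal L}$ preserves positivity, so $C\ge0$.

Real pairs are what remains at $t=L$ after the cloud of the outgoing gluon is subtracted. Their density matrix is $\varrho-\chi\psi^\dagger-\psi\chi^\dagger+\psi\psi^\dagger=C+\delta\delta^\dagger$. Let $c_1(t,\mathbf k)\ge0$ and $c_8(t,\mathbf k)\ge0$ be the singlet and octet momentum distributions of $C$, and let $c=c_1+c_8$. Any function $f(\mathbf k)$ commutes with $\omega$ and satisfies $[r_j\tau^a,[r_j\tau^a,f]]=-\tau^a\tau^a\nabla^2f$. Taking the trace of Eq. (8) with $f$ therefore gives

$$
n=c(L)+|\delta(L)|^2,\qquad
\partial_tc=\frac{\hat q_F}{4}\nabla^2\left(\kappa\,c_8+c_1\right)+\frac q2\,|\nabla\chi|^2 . \tag{9}
$$

This equation is exact at every energy and every $N_c$. It does not determine $c_1$ separately. The operator $\tau^a$ maps the singlet only into the octet, so the singlet block of Eq. (8) reads

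$$
\partial_tC_1=-i[\omega,C_1]-\frac{\hat q_F}{4}\{\mathbf r^2,C_1\}+\frac{\hat q_F}{2(N_c^2-1)}\,r_j\,(C_8+\chi\chi^\dagger)\,r_j . \tag{10}
$$

For $N_c\to\infty$ we have $c_1=0$, and Eq. (9) closes. If $\delta$ is also dropped, it describes a classical random walk like that of Ref. [5].

At lowest order $n^{(1)}=qLW/2$. With Eq. (5) and $N_c=3$, this gives the cross section per nucleon

$$
\frac{d\sigma_{gN}}{dz\,d\mathbf k^2}=\pi\alpha_s^2\,xG\left(\frac16-\frac38z\bar z\right)\left[\frac{p}{D^2}+\frac{4z\bar z\,u}{D^4}\right], \tag{11}
$$

which is the Born cross section for $gg\to c\bar c$ [18]. We define the nuclear ratio as $R=n/n^{(1)}$.

Equation (9) also fixes the quantity that BQV and QVZ fitted. A pair that has already been produced, and is a singlet with probability $P_1(t)$, gains mass at the rate

$$
\frac{d\langle M^2\rangle}{dt}=\frac{\hat q_F}{z\bar z}\,\bigl[\kappa+(1-\kappa)P_1(t)\bigr]. \tag{12}
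$$

For $z=\tfrac12$ and $N_c=3$ this rate lies between $\tfrac79\hat q$ and $\tfrac{16}9\hat q$.

### B. Leading nuclear correction at any coherence length

We expand in $\hat q_FL/m^2$ at fixed $\theta=\omega L$. At first order, Eqs. (7), (9) and (10) give

$$
\delta=g\int_0^te^{-i\omega s}ds,\qquad c=\frac{qt}{2}W,\qquad c_1=\frac{c}{N_c^2\,p-1}.
$$

The diffusion term of Eq. (9) then contains $\kappa c_8+c_1=\kappa'c$, with

$$
\kappa'=\kappa+\frac{1-\kappa}{N_c^2\,p-1}.
$$

The source term contributes $q\,\mathrm{Re}\,\nabla\psi\cdot\nabla\delta$. The time integrals produce a single function,

$$
\mathrm{Re}\int_0^L\delta\,dt=\frac{L^2}{2}\,\phi\,g,\qquad |\delta(L)|^2=L^2\phi\,|g|^2,\qquad \phi(\theta)=\frac{2(1-\cos\theta)}{\theta^2}.
$$

Adding the three contributions, we find

$$
n^{(2)}=\frac{q\,\hat q_FL^2}{16}\Bigl\{\kappa'\,\nabla^2W+\kappa\bigl[\,2\nabla\psi\cdot\nabla(\phi\nabla^2\psi)+\phi\,|\nabla^2\psi|^2\bigr]\Bigr\}. \tag{13}
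$$

Direct differentiation of Eqs. (3) and (4) gives

$$
\nabla^2W=\frac{16h_1}{D^6},\qquad
2\nabla\psi\cdot\nabla\nabla^2\psi+|\nabla^2\psi|^2=\frac{16h_2}{D^6},\qquad
(\mathbf k\cdot\nabla\psi)\cdot\nabla^2\psi=\frac{4h_3}{D^5}, \tag{14}
$$

where

$$
\begin{aligned}
h_1&=1-2p-10(1-p)u+(9-6p)u^2+2pu^3,\\
h_2&=1-2p-(10-8p)u+(5-6p)u^2,\\
h_3&=2(1-p)\,u\,(1-u).
\end{aligned} \tag{15}
$$

Since $\nabla\phi=2\mathbf k\,\theta\phi'/D$, the ratio at this order is

$$
\boxed{\;R=1+\frac{\hat q_FL}{m^2}\;\frac{\kappa'h_1+\kappa\,\bigl[\phi(\theta)\,h_2+\theta\phi'(\theta)\,h_3\bigr]}{D^2\,w}\;} \tag{16}
$$

This formula replaces the threshold shift. The $h_1$ term describes diffusion. Pairs cross the threshold in both directions, so the net loss is set by the slope of $W$ there. A one-way shift makes the loss proportional to $W$ itself. The other two terms describe interference between production on different nucleons, and they vanish as $\theta\to\infty$.

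As a check, we integrate Eq. (13) over $\mathbf k$ at $\theta=0$. The result is $-(qL/4)^2\int d^2k\,|\nabla^2\psi|^2$. This is the second-order term of the known coherent cross section [6,7], which in our normalization is $2\int d^2r\,|\tilde\psi(\mathbf r)|^2(1-e^{-qLr^2/4})$, with $\tilde\psi$ the unitary Fourier transform of $\psi$.

We now bound Eq. (16) for $N_c=3$ and $M\le2.5m$. For $m=1.5$ GeV this region contains all pairs below the open charm threshold. In it, $u\le9/16$ and $p\le0.68$.

First, the suppression is greatest at $\theta=0$. We have $h_3\ge0$, $\phi\le1$ and

$$
-h_2-6h_3=(2p-1)(1+2u)+(7-6p)u^2\ge0 .
$$

It follows that

$$
\phi h_2+\theta\phi'h_3-h_2\ \ge\ h_3\,[\,6(1-\phi)+\theta\phi'\,]=2h_3\left[3+\frac{\sin\theta}{\theta}-4\phi\right].
$$

For $\theta^2\le15$, the Taylor bounds on the sine and cosine show that the last bracket is at least $\theta^2/6-\theta^4/90\ge0$. For $\theta^2>15$ it is positive because $4\phi<2$.

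Second, $h_2\le0$ by the inequality above. Also $h_1\le0$, because $h_1$ is linear in $p$, convex in $u$, and nonpositive at the four corners of the rectangle $\tfrac12\le p\le0.68$, $0\le u\le9/16$. Both $\kappa$ and $\kappa'$ increase with $p$, so $\kappa\le16/25$ and $\kappa'<5/7$.

The polynomial $D^2w+\tfrac57h_1+\tfrac{16}{25}h_2$ is linear in $p$. At $p=\tfrac12$ it is at least $0.5-4.42u+10.5u^2$, and at $p=0.68$ it is at least $0.19-1.85u+9.4u^2$. Both quadratics are positive. At this order, therefore,

$$
R\ \ge\ 1-\frac{\hat q_FL}{m^2}\qquad(N_c=3,\ \ M\le2.5m,\ \ \text{all }\theta). \tag{17}
$$

### C. Bounds to all orders

Higher orders of the expansion can carry powers of $\theta$, so Eq. (17) does not control them. We now bound the source in Eq. (9) without expanding. The difficulty is that differentiating Eq. (7) brings down $\nabla\omega$, which grows without limit at low energy. We remove this term with the equation of motion and then use Bernstein's method for gradient estimates.

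Let $P_t=\exp(qt\nabla^2/4)$ and $v=\partial_t\delta$. The function $v$ solves the homogeneous form of Eq. (7), with $v(0)=g$. In the Feynman–Kac formula $\omega$ contributes only a phase, so $|v|\le P_t|g|$. The same formula shows that $\delta$ is smooth and that its derivatives grow at most polynomially.

Equation (4) gives $|g|\le q/D^2$. Moreover $\tfrac14\nabla^2D^{-2}=(4u-2)/D^4\le D^{-2}$. Hence

$$
|v|\le q\,e^{qt}/D^2 . \tag{18}
$$

Set $J=\nabla\delta$. Differentiating Eq. (7) produces the term $-i\nabla\omega\otimes\delta=-(2\mathbf k/D)\otimes i\omega\delta$. But Eq. (7) also says that $i\omega\delta=\tfrac q4\nabla\cdot J+g-v$. Substituting, we obtain

$$
\partial_tJ=-i\omega J+\frac q4\nabla^2J-\frac{q}{2D}\,\mathbf k\otimes(\nabla\cdot J)+s_1+s_2, \tag{19}
$$

with $s_1=D\,\nabla(g/D)$ and $s_2=2\mathbf k\otimes v/D$. Apart from $v$, which obeys Eq. (18), the energy now enters only through the phase $-i\omega J$. From Eq. (4),

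$$
|s_1|^2=\frac{4q^2}{D^8}\left[u(5-3u)^2+p\,(2-12u+50u^2)\right].
$$

We need four inequalities:

$$
\nabla^2W\ge-8W,\qquad \nabla^2W\le4W,\qquad |s_1|\le\tfrac{12}5\,q\sqrt W,\qquad |s_2|\le\tfrac35\,q\,e^{qt}\sqrt W . \tag{20}
$$

Each follows from the nonnegativity of a polynomial that is linear in $p$, so it is enough to check $p=\tfrac12$ and $p=1$. Table I does this.

Since $|\nabla\cdot J|\le\sqrt2\,|\nabla J|$, Eq. (19) implies

$$
\partial_t|J|^2\le\frac q4\nabla^2|J|^2-\frac q2|\nabla J|^2+\frac{\sqrt2\,q\,|\mathbf k|}{D}|J|\,|\nabla J|+2\sigma\sqrt W\,|J| ,\qquad \sigma=3q\,e^{qt}. \tag{21}
$$

The two terms containing $|\nabla J|$ add up to at most $q\,u|J|^2/D^2\le q|J|^2/4$.

Take $B=(\eta+3qt)e^{qt}$ with $\eta>0$, so that $\dot B=qB+\sigma$, and define $f=|J|^2-B^2W$. Using $2\sqrt W|J|\le|J|^2/B+BW$ and $\nabla^2W\le4W$, we find

$$
\partial_tf-\frac q4\nabla^2f-\left(\frac q4+\frac\sigma B\right)f\ \le\ -2BW\left(\dot B-\frac58qB-\sigma\right)\ \le\ 0 . \tag{22}
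$$

The function $f$ starts negative and grows at most polynomially in $\mathbf k$, and its coefficient in Eq. (22) is bounded on $[0,L]$. Under these conditions the maximum principle for the Cauchy problem [19] gives $f\le0$. Letting $\eta\to0$, we conclude that

$$
|\nabla\delta|\le3\,qt\,e^{qt}\sqrt W . \tag{23}
$$

Put $y=qt$ and write $(\cdot)_+$ for the positive part. Then $|\nabla\chi|^2\ge W(1-3ye^y)_+^2$. The inequality $e^y-1\le ye^y$ gives $(1-3ye^y)^2\ge1-6y$, and $3ye^y<1$ whenever $y\le1/6$. Therefore, for every $N_c$ and every energy,

$$
|\nabla\chi|^2\ \ge\ W\,(1-6qt)_+ . \tag{24}
$$

It remains to propagate this source to $t=L$.

*Large $N_c$, arbitrary $F$.* Here $q=p\hat q/2$, and Eq. (9) gives $n\ge\tfrac q2\int_0^Ldt\,P_{L-t}|\nabla\chi|^2$. The first inequality in Eq. (20) implies $P_sW\ge e^{-2qs}W$. Thus

$$
n\ \ge\ \frac q2\,W\int_0^Ldt\,\bigl[1-2q(L-t)-6qt\bigr]=n^{(1)}\,(1-4qL),
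$$

that is,

$$
\boxed{\;R\ \ge\ 1-2\,(z^2+\bar z^2)\,\frac{\hat qL}{m^2}\;} \tag{25}
$$

This bound holds at every $\mathbf k$ and $z$, for any energy and any thickness. It can therefore be integrated against any transition probability.

*Finite $N_c$, convex $F$.* The effective diffusion coefficient in Eq. (9) is unknown, but it lies between the octet and singlet values. We compare with a subsolution, as is done for diffusions with uncertain volatility [20].

Let $F\ge0$ be a bounded, nonincreasing, convex function of $M^2$, smoothed if necessary. The Gaussian and linear forms of QVZ are of this type. Put $G=F\bigl(M^2+\varepsilon_*^2(L-t)\bigr)$ with $\varepsilon_*^2=\hat q_F/z\bar z$. Convexity gives $\tfrac14\nabla^2G\ge F'/z\bar z$, while $\partial_tG=-\varepsilon_*^2F'$. Since $F'\le0$, it follows that $\partial_tG+\tfrac14\lambda\hat q_F\nabla^2G\ge0$ for both $\lambda=\kappa$ and $\lambda=1$.

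Because $c_1$ and $c_8$ are nonnegative, Eq. (9) now yields $\frac{d}{dt}\int Gc\ge\frac q2\int G|\nabla\chi|^2$. With Eq. (24),

$$
\int d^2k\,F\,n\ \ge\ \frac q2\int_0^Ldt\left(1-\frac{6qt}{m^2}\right)_+\int d^2k\;W\,F\!\left(M^2+\frac{\hat q_F\,(L-t)}{z\bar z}\right). \tag{26}
$$

Up to the explicit coherence factor, the QVZ shift formula is thus a lower bound on the yield, with the shift fixed by $\hat q$.

## V. NUMERICAL RESULTS AND DISCUSSIONS

We take $m=1.5$ GeV and $m'=1.85$ GeV, as in Ref. [1]. For $\hat q$ we use the value $0.051$ GeV$^2$/fm that Arleo and Naïm [21] extracted from broadening data, assuming octet pairs. The nucleus is a uniform sphere of radius $R_A=1.12A^{1/3}$ fm. Averaging over impact parameter replaces $L$ by $\bar L=3R_A/2$ in expressions linear in $L$. For tungsten, $\bar L=9.6$ fm, $\hat q\bar L/m^2=0.216$ and $\hat q_F\bar L/m^2=0.096$. At $\sqrt s\approx40$ GeV and $x_F=0.2$ one finds $\theta\approx1.5$, so the E772 kinematics lie between the coherent and incoherent limits.

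For $z=\tfrac12$, Eq. (12) gives a mass gain of $0.04$–$0.09$ GeV$^2$/fm. The QVZ fits require $0.25$–$0.45$ GeV$^2$/fm.

In the CEM, $u$ runs up to $u_m=4z\bar z\,m'^2/m^2-1$. In the two limits, Eq. (16) requires three integrals from $0$ to $u_m$. With $u$ and $D$ evaluated at $u_m$, they are

$$
\begin{aligned}
I_0&=\int\frac{w\,du}{D^4}=p\,(1-D^{-1})+2(1-p)\left[\frac{1-D^{-2}}2-\frac{1-D^{-3}}3\right],\\
I_1&=\int\frac{h_1\,du}{D^6}=\frac{u\,[\,1-2p-(3-p)u-pu^2\,]}{D^5},\\
I_2&=\int\frac{h_2\,du}{D^6}=\frac{h_3}{D^5}-\frac{1-D^{-3}}3+4(1-p)\left[\frac{1-D^{-4}}4-\frac{1-D^{-5}}5\right].
\end{aligned}
$$

The J/Ψ ratio is then

$$
R^{J/\Psi}=1-K\,\frac{\hat q_F\bar L}{m^2},\qquad
K=-\frac{\int dz\,\kappa\,(\kappa'I_1+\phi\,\kappa I_2)}{\int dz\,\kappa I_0}, \tag{27}
$$

with $\phi=0$ in the incoherent limit and $\phi=1$ in the coherent limit. A four-point Gauss rule in $z$, whose entries are listed in Table II, gives $K=0.29$ and $K=0.62$. By Sec. IV B, no intermediate coherence length gives more suppression than the second value.

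An effective absorption cross section follows from $R^{J/\Psi}=1-\sigma_{\rm eff}\rho_0\bar L/2$. The results for tungsten at this order are:

| Case | $1-R^{J/\Psi}$ | $\sigma_{\rm eff}$ |
|---|---|---|
| CEM, short coherence length | 2.8% | 0.34 mb |
| CEM, long coherence length | 6.0% | 0.74 mb |
| Any $F$ vanishing for $M>2.5m$, any energy | $\le9.7\%$ | $\le1.2$ mb |

BQV needed 6–8 mb. Applied to the Born spectrum (11), their shift with $\epsilon=0.3$ GeV$^2$ gives $R^{J/\Psi}=0.56$ for tungsten. For small shifts it gives $1-R^{J/\Psi}=0.26\,\epsilon A^{1/3}/\mathrm{GeV}^2$. Our CEM results therefore correspond to $\epsilon=0.02$–$0.04$ GeV$^2$, about a tenth of the fitted value.

At large $N_c$, higher orders cannot close this gap. The Born average of $p$ in the CEM is $0.54$, so Eq. (25) gives

$$
R^{J/\Psi}\ \ge\ 0.76 \tag{28}
$$

for tungsten at any energy. The larger value $\hat q=0.075$ GeV$^2$/fm, which Ref. [21] obtains for singlet pairs, gives $0.65$. Both bounds exclude $0.56$. We do not expect Eq. (25) to be sharp: it allows about four times the suppression found from Eq. (16).

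In conclusion, the loss of J/Ψ mesons through the rise of the pair mass is determined by the measured momentum broadening, at short, intermediate and long coherence length. Coherence roughly doubles the effect, but it remains at the level of a few percent. Most of the observed suppression must come from other sources, such as nuclear parton distributions, coherent energy loss [22], or color-dependent formation and absorption of the bound state.

Finally, we note the limits of these results. They concern gluon fusion within the framework of Sec. III, which neglects the variation of $xG$ across the mass window. The transition probability is independent of color and spin, as in Refs. [1,3]. The $q\bar q$ channel, which matters at $x_F>0.5$, is not included. For the sharp CEM threshold, we have obtained the leading correction at $N_c=3$, but the all-orders bound only at large $N_c$.

## REFERENCES

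[1] C. J. Benesh, J. Qiu and J. P. Vary, Phys. Rev. C **50**, 1015 (1994).

[2] D. M. Alde et al., Phys. Rev. Lett. **66**, 133 (1991).

[3] J. Qiu, J. P. Vary and X. Zhang, Phys. Rev. Lett. **88**, 232301 (2002). Parameter values are from hep-ph/9809442.

[4] H. Fujii, Phys. Rev. C **67**, 031901 (2003).

[5] A. M. Glenn, J. L. Nagle and D. Molnar, nucl-th/0602068.

[6] N. N. Nikolaev, G. Piller and B. G. Zakharov, hep-ph/9412344.

[7] B. Z. Kopeliovich and A. V. Tarasov, hep-ph/0205151.

[8] J.-P. Blaizot, F. Gelis and R. Venugopalan, Nucl. Phys. A **743**, 57 (2004).

[9] B. Ducloué, T. Lappi and H. Mäntysaari, Phys. Rev. D **91**, 114005 (2015).

[10] B. Z. Kopeliovich, A. V. Tarasov and J. Hüfner, hep-ph/0104256.

[11] M. Attems et al., arXiv:2203.11241.

[12] C. Andres and F. Dominguez, arXiv:2603.27846.

[13] M. Leitão, J. G. Milhano and A. Soto-Ontoso, arXiv:2606.26039.

[14] R. Baier, Yu. L. Dokshitzer, A. H. Mueller, S. Peigné and D. Schiff, Nucl. Phys. B **484**, 265 (1997).

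[15] B. G. Zakharov, JETP Lett. **63**, 952 (1996).

[16] F. Cougoulic and S. Peigné, arXiv:1712.01953.

[17] F. Arleo, P. Benzoni, P. Caucal and P. B. Gossiaux, arXiv:2606.07744.

[18] B. L. Combridge, Nucl. Phys. B **151**, 429 (1979).

[19] A. Friedman, *Partial Differential Equations of Parabolic Type* (Prentice-Hall, 1964), Chap. 2.

[20] M. Avellaneda, A. Levy and A. Parás, Appl. Math. Finance **2**, 73 (1995).

[21] F. Arleo and C.-J. Naïm, arXiv:2004.07188.

[22] F. Arleo and S. Peigné, Phys. Rev. Lett. **109**, 122301 (2012).

## TABLES

**TABLE I.** Polynomials whose nonnegativity gives the four inequalities of Eq. (20), in order. The last two columns are lower bounds for $u\ge0$, obtained by dropping positive terms. Every quadratic with a negative coefficient has negative discriminant.

| Polynomial | $p=1/2$ | $p=1$ |
|---|---|---|
| $D^2w+h_1$ | $\tfrac12-2u+11u^2$ | $uD^2(4+u)$ |
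| $D^2w-2h_1$ | $u(13-7u+u^2)$ | $D^2(3-2u+u^2)$ |
| $\tfrac{72}{25}D^4w-u(5-3u)^2-p(2-12u+50u^2)$ | $0.44-7.48u+38.12u^2$ | $0.88+4.28u+23.2u^2$ |
| $\tfrac{18}{25}D^2w-4u$ | $0.36-1.84u+3.6u^2$ | $0.72-1.12u+4.32u^2$ |

**TABLE II.** Entries of the Gauss rule for Eq. (27), for $N_c=3$. The range is $\lvert1-2z\rvert<0.5853$. By symmetry there are two distinct nodes.

| $\lvert1-2z\rvert$ | Weight | $p$ | $u_m$ | $\kappa$ | $\kappa'$ | $I_0$ | $I_1$ | $I_2$ |
|---|---|---|---|---|---|---|---|---|
| 0.1990 | 0.6521 | 0.5198 | 0.4609 | 0.4598 | 0.6066 | 0.2017 | −0.0896 | −0.1422 |
| 0.5040 | 0.3479 | 0.6270 | 0.1347 | 0.5804 | 0.6708 | 0.0793 | −0.0419 | −0.0507 |
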